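\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}{Definition}

\newcommand{\sH}{\mathcal{H}}
\newcommand{\Ex}{\mathbb{E}}

\title{Bourgain's theorem for diversities on hypergraphs with an excluded minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bourgain's theorem, that every $n$-point metric embeds into $L_1$ with distortion $O(\log n)$, underlies the approximate max-flow min-cut theorem for graphs. The corresponding statement for hypergraphs concerns diversities, and in general it is false. We prove that it is true in every proper minor-closed class of hypergraphs. This covers planar and bounded treewidth hypergraphs with hyperedges of any size, as well as all graphs. For each such class we obtain an $O(\log n)$ flow-cut gap and an $O(\log n)$ approximation algorithm for {\sc Hypergraph Sparsest Cut} with arbitrary demand sets on $n$ terminals. The logarithm is already needed for series-parallel graphs. The implied constant is exponential in the size of the excluded minor, and we show that this too is necessary. Both lower bounds persist when $L_1$ is replaced by the larger class of negative type diversities.
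\end{abstract}

\section{Introduction} \label{sec:intro}

Every metric on $n$ points embeds into $L_1$ with distortion $O(\log n)$ \cite{Bourgain}. Linial, London and Rabinovich \cite{LLR} and Aumann and Rabani \cite{AR} deduced from this that the sparsest cut of a graph is within a factor $O(\log n)$ of the maximum concurrent flow.

Bryant and Tupper \cite{BT14} carried the connection over to hypergraphs, where a demand is a set of terminals and is served by connecting all of them. The role of metrics is then taken by {\em diversities} \cite{BT12}. A diversity $(X,\delta)$ gives a real value to each finite subset of $X$, subject to
\begin{quotation}
\noindent (D1) $\delta(A) \geq 0$, with equality exactly when $|A| \leq 1$;\\
(D2) $\delta(A \cup C) \leq \delta(A \cup B) + \delta(B \cup C)$ whenever $B \neq \emptyset$.
\end{quotation}
Say that a set $S$ {\em splits} $A$ if $A$ meets both $S$ and its complement. The {\em cut diversity} of $S$ is $1$ on the sets that $S$ splits and $0$ on the others. A finite diversity is $L_1$-embeddable exactly when it is a non-negative combination of cut diversities \cite{BT14}. We say that $\delta$ embeds into a class with {\em distortion} $\alpha$ if $\delta \leq \delta' \leq \alpha\delta$ for some $\delta'$ in the class.

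Let $H=(V,E)$ be a finite connected hypergraph, with repeated hyperedges allowed, and let $w$ be positive weights on $E$. The {\em Steiner diversity} $\delta_w(A)$ is the least weight of a connected set of hyperedges covering $A$, and is zero when $|A| \leq 1$. Every finite diversity arises in this way from a complete hypergraph. The flow-cut gap of $H$ is bounded by the worst $L_1$ distortion of its Steiner diversities \cite{BT14}, so one would like to know for which hypergraphs Bourgain's theorem holds.

It holds for graphs, by way of random tree embeddings, and for hypergraphs with hyperedges of bounded size \cite{BT14,JS}. Jozefiak and Shepherd \cite{JS} gave an $O(\min\{r,r'\}\log r' \log |V|)$ approximation for {\sc Hypergraph Sparsest Cut} when supply hyperedges have size at most $r$ and demands have size at most $r'$. They conjectured a polylogarithmic distortion bound in general, and report an apparent counterexample due to Kline. Kaminski \cite{Kaminski} recently began a study of distortion under hypergraph minors, with bounds for trees, cycles and single hyperedges. When hyperedges and demands are both large we know of no earlier polylogarithmic bound, even for planar hypergraphs.

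Wu, Bryant and Tupper \cite{WBT} introduced {\em negative type diversities}, which include the $L_1$-embeddable ones, in the hope of repeating for hypergraphs the gains that negative type metrics give for graphs. They asked for the distortion needed to embed diversities into this larger class.

We determine the order of both distortions for every proper minor-closed class of hypergraphs that contains the series-parallel graphs.

\begin{dfn} \label{def:minor}
A {\em minor} of a hypergraph is obtained by repeatedly deleting a hyperedge, removing a vertex from a hyperedge, deleting an isolated vertex, or contracting a hyperedge (identifying its vertices and discarding it). We write $B_h$ for the hypergraph with $h$ vertices and $h$ hyperedges in which every hyperedge contains every vertex.
\end{dfn}

Unlike the definition in \cite{Kaminski}, this one allows hyperedges to shrink. Any hypergraph is a minor of $B_h$ for large $h$, so each proper minor-closed class excludes some $B_h$. Graphs exclude $B_3$, and hypergraphs with hyperedges of size at most $r$ exclude $B_{r+1}$. The operations above induce graph minor operations on the vertex-hyperedge incidence graph $I(H)$. Hence $H$ excludes $B_h$ whenever $I(H)$ has no $K_{h,h}$ minor, as happens when $I(H)$ is planar or has treewidth less than $h$.

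Our main result (Theorem~\ref{thm:main}) is that if $H$ has no $B_h$ minor then, for any weights, the Steiner diversity on any $n$ of its vertices embeds into $L_1$ with distortion
\[ 2^{O(h)} \log n. \]
The bound does not depend on the size of $H$ or of its hyperedges.

The obstacle to using tree embeddings is that one expensive hyperedge can connect many terminals that are far apart. At each distance scale, the Steiner problem therefore contains a weighted set cover problem. In Section~\ref{sec:cover} we show that, when a minor is excluded, the cost of covering a set is within a constant factor of a fixed multiple of the probability that a suitable random set hits it (Proposition~\ref{prop:cover}). In Section~\ref{sec:embed} we turn these random sets into cuts and sum over scales. Section~\ref{sec:flow} derives the flow-cut gap and the approximation algorithm.

Section~\ref{sec:lower} contains lower bounds, all of which hold for embeddings into negative type diversities. Neither the factor $\log n$ nor the exponential dependence on $h$ can be removed. We end with a dichotomy (Corollary~\ref{cor:dichotomy}): the distortion of a minor-closed class is $O(\log n)$ unless the class contains every hypergraph, in which case it is $\Omega(\sqrt n)$.

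Several of our tools are borrowed. The random partitions, and their summation over scales, are due to C\u{a}linescu, Karloff and Rabani \cite{CKR} and Fakcharoenphol, Rao and Talwar \cite{FRT}. The random process on a tree in Section~\ref{sec:cover} is the rounding scheme of Garg, Konjevod and Ravi \cite{GKR}. Counting neighbourhoods by counting cliques follows Gajarsk\'y et al.\ \cite{Gajarsky}. That excluded minors help with the covering aspect of node-weighted Steiner problems was shown by Demaine, Hajiaghayi and Klein \cite{DHK}.

\section{Set covers and excluded minors} \label{sec:cover}

Throughout this section $h \geq 2$ and $G=(Z,F)$ is a hypergraph, not necessarily connected, with no $B_h$ minor. We use three known facts about graphs.
\begin{enumerate}
\item A graph of average degree at least $4k$ has a $k$-connected subgraph (Mader; see \cite{Diestel}).
\item A $10k$-connected graph is $k$-linked: any $k$ disjoint pairs of vertices can be joined by disjoint paths \cite{TW}.
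\item A graph on $m$ vertices with no subdivision of $K_t$ has at most $2^{50t}m$ cliques \cite{LO}.
\end{enumerate}

\begin{lem} \label{lem:sparse}
The incidence graph $I(G)$ contains no subdivision of $K_{h,h}$ in which the $h$ branch nodes on one side are all hyperedges. Every subgraph of $I(G)$ with $m$ nodes has at most $24h^2m$ edges.
\end{lem}
\begin{proof}
Suppose there is such a subdivision, with hyperedges $e_1,\ldots,e_h$ on one side and nodes $x_1,\ldots,x_h$ on the other. Let $Q_j$ consist of $x_j$ and the interiors of the $h$ paths leaving it. The sets $Q_j$ are disjoint and connected in $I(G)$, and each $e_i$ contains a vertex of each $Q_j$. Shrink each hyperedge in $Q_j$ to its vertices in $Q_j$ and contract it. This turns $Q_j$ into a single vertex lying in all of $e_1,\ldots,e_h$, and gives a $B_h$ minor.

A subgraph with more than $24h^2m$ edges has a $(10h^2+2h)$-connected subgraph. In the latter choose $h$ hyperedges $e_i$ and $h$ further nodes $x_j$. For each pair $(i,j)$ choose a neighbour of $e_i$ and a neighbour of $x_j$, all distinct and different from the $2h$ chosen nodes. The minimum degree is large enough for this. After deleting the $2h$ nodes the graph is $h^2$-linked, so these pairs of neighbours can be joined by disjoint paths. This gives a subdivision of the kind just excluded.
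\end{proof}

The {\em trace} of a vertex $z$ on $F' \subseteq F$ is the set $\{e \in F' : z \in e\}$. Put
\[ D = 24h^2\left(2^{100h+1}+1\right). \]

\begin{lem} \label{lem:order}
The hyperedges of $G$ can be ordered $e_1,\ldots,e_m$ so that each $e_i$ belongs to at most $D$ distinct traces on $\{e_1,\ldots,e_i\}$.
\end{lem}
\begin{proof}
It is enough to show that every non-empty $F' \subseteq F$ has a member lying in at most $D$ distinct traces on $F'$. We can then place that member last and repeat.

Let $R \subseteq Z$ contain one vertex for each distinct non-empty trace on $F'$. We build a simple graph $J$ with node set $F'$, starting with no edges and taking the vertices $z \in R$ in turn. If the trace of $z$ contains two hyperedges that are not yet adjacent in $J$, join one such pair and assign this new edge to $z$. Otherwise the trace of $z$ is a clique of $J$, and we assign that clique to $z$. Each clique of $J$ is assigned at most twice, once as an edge and once as a trace.

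Different edges of $J$ come from different vertices, so $I(G)$ contains a subdivision of $J$ whose branch nodes are hyperedges. By Lemma~\ref{lem:sparse}, $J$ has no subdivision of $K_{2h}$. Hence $|R| \leq 2 \cdot 2^{100h}|F'|$. By Lemma~\ref{lem:sparse} again, there are at most $24h^2(|R|+|F'|) \leq D|F'|$ incidences between $R$ and $F'$. Some member of $F'$ takes part in at most $D$ of them.
\end{proof}

Now give each hyperedge a cost $u(e) \geq 1$, and allow any single vertex to be covered at cost $1$. The cost of covering $A \subseteq Z$ is
\begin{equation} \label{def:tau}
\tau(A) = \min_{Y \subseteq F} \Big( \sum_{e \in Y} u(e) + \Big| A \setminus \bigcup_{e \in Y} e \Big| \Big).
\end{equation}

\begin{prop} \label{prop:cover}
Let $k=|Z| \geq 1$. There is a random set $U \subseteq Z$ such that
\begin{align}
k \Pr[U \cap A \neq \emptyset] & \geq \frac{\tau(A)}{h+2} && \mbox{for all } A \subseteq Z, \label{eq:hitA}\\
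k \Pr[U \cap e \neq \emptyset] & \leq hD\, u(e) && \mbox{for all } e \in F. \label{eq:hite}
\end{align}
\end{prop}
\begin{proof}
For $z \in Z$ let $L(z)$ list the hyperedges containing $z$, in the order given by Lemma~\ref{lem:order}. Form a rooted tree whose internal nodes are the initial segments of these lists of length at most $h$. The root is the empty list, and the parent of a segment is obtained by dropping its last entry. Attach each $z$ as a leaf to the longest initial segment of $L(z)$ in the tree. The tree has height at most $h+1$.

Let $b(z)=1$ for a leaf. For an internal node $x$, let $b(x)$ be the minimum of $k$ and the costs of the hyperedges listed in $x$. Then $b$ equals $k$ at the root and does not increase as we descend. Declare the root to be {\em on}. If $x$ is on, switch each child $y$ on independently with probability $b(y)/b(x)$. All other nodes are off. Thus $x$ is on with probability $b(x)/k$. Let $U$ be the set of leaves that are on.

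To prove \eqref{eq:hite}, group the vertices $z \in e$ according to the initial segment of $L(z)$ that ends at $e$. By Lemma~\ref{lem:order} there are at most $D$ groups. If the segment has length at most $h$ then it is a node $x$ above the whole group, and $U$ meets the group with probability at most $b(x)/k \leq u(e)/k$. If it is longer then the group has fewer than $h$ vertices, since otherwise $h$ vertices would lie in $h$ common hyperedges. In that case $U$ meets the group with probability at most $h/k$. Summing over the groups gives \eqref{eq:hite}.

To prove \eqref{eq:hitA}, let $\kappa(z)$ be $1$ for $z \in A$ and $0$ for the other leaves, and for internal nodes define
\[ \kappa(x) = \min\Big\{ b(x), \sum_{y} \kappa(y) \Big\}, \]
where $y$ ranges over the children of $x$. The leaves below $x$ can all be covered at cost at most $b(x)$, either by one hyperedge listed in $x$ or one at a time. So the recursion produces a cover of $A$ of cost at most $\kappa(\mathrm{root})$, and $\tau(A) \leq \kappa(\mathrm{root})$.

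Let $f(x)$ be $b(x)$ times the probability that $U$ contains a point of $A$ below $x$, given that $x$ is on. We claim that $f(x) \geq \kappa(x)/(j+1)$ if the subtree at $x$ has height at most $j$. At leaves $f=\kappa$. At an internal node with $\kappa(x)>0$, put $s=\sum_y f(y)$. By induction $s \geq \sum_y \kappa(y)/j$. By independence,
\[ 1-\frac{f(x)}{b(x)} = \prod_y \Big(1-\frac{f(y)}{b(x)}\Big) \leq e^{-s/b(x)} \leq \frac{b(x)}{b(x)+s}. \]
Therefore
\[ \frac{1}{f(x)} \leq \frac{1}{b(x)}+\frac{1}{s} \leq \frac{j+1}{\kappa(x)}, \]
as claimed. At the root this reads
\begin{equation} \label{eq:kappa}
k \Pr[U \cap A \neq \emptyset] \geq \frac{\kappa(\mathrm{root})}{h+2},
\end{equation}
which implies \eqref{eq:hitA}.
\end{proof}

\section{$L_1$ embedding} \label{sec:embed}

Let $H=(V,E)$ be a connected hypergraph with positive weights $w$ and no $B_h$ minor. Fix a set $X \subseteq V$ of $n \geq 2$ {\em terminals}, and write $d(x,y)=\delta_w(\{x,y\})$. A {\em scale} is a number $p=2^i$, with $i$ an integer. We use the scales from the largest one not exceeding $\min_e w(e)$ to the smallest one that is at least four times the diameter of $V$.

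For each scale $p$ choose a radius $R$ uniformly from $[p/4,p/2)$ and, independently, a uniformly random order on $X$. Assign each vertex to the first terminal within distance $R$ of it, if there is one. A hyperedge is {\em internal} if all its vertices are assigned to the same terminal. The {\em clusters} at scale $p$ are those connected components of the hypergraph on $V$ formed by the internal hyperedges which contain a terminal.

There are at most $n$ clusters, they cover $X$, and each has diameter less than $p$ with respect to $d$. At the largest scale $V$ is a single cluster. At the smallest scale every cluster is a single terminal. A hyperedge {\em crosses} at scale $p$ if it meets a cluster without being contained in it. Crossing hyperedges are not internal.

\begin{lem} \label{lem:cross}
For every hyperedge $e$,
\[ \sum_p p \Pr[e \mbox{ crosses at scale } p] \leq 4(1+\ln n)\, w(e). \]
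\end{lem}
\begin{proof}
Number the terminals $x_1,\ldots,x_n$ so that their distances $\rho_j$ to the nearest vertex of $e$ are non-decreasing. Suppose $e$ crosses, and let $x_j$ be the first terminal in the random order with $\rho_j \leq R$. Some vertex of $e$ is further than $R$ from $x_j$, or else $e$ would be internal. Hence $R$ lies in $I_j=[\rho_j,\rho_j+w(e))$. Also $x_j$ precedes $x_1,\ldots,x_{j-1}$, an event of probability $1/j$ that is independent of $R$. So
\[ p \Pr[e \mbox{ crosses at scale } p] \leq \sum_{j=1}^n \frac{4}{j} \, \big| I_j \cap [p/4,p/2) \big|, \]
where the bars denote length. The intervals $[p/4,p/2)$ are disjoint, and summing over $p$ gives the result.
\end{proof}

Let $G_p$ be the hypergraph whose vertices are the clusters at scale $p$, and which has one hyperedge for each crossing $e$, consisting of the clusters that $e$ meets. Each cluster is connected by its own internal hyperedges, so $G_p$ is a minor of $H$ and has no $B_h$ minor. Give the crossing hyperedges the costs
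\[ u(e)=\max\{1,w(e)/p\}. \]
For $A \subseteq X$ let $\tau_p(A)$ be the cost \eqref{def:tau} of covering, in $G_p$, the set of clusters that meet $A$. If $A$ lies within one cluster we set $\tau_p(A)=0$ instead.

\begin{lem} \label{lem:connect}
For every outcome of the random choices and every $A \subseteq X$,
\[ \delta_w(A) \leq 4 \sum_p p\, \tau_p(A). \]
\end{lem}
\begin{proof}
We may assume $|A| \geq 2$. Fix $a \in A$. Going down through the scales, we grow a connected subhypergraph containing $a$. After scale $p$ its vertex set $W_p$ will meet every cluster at scale $p$ that meets $A$. In particular every point of $A$ will be within distance $p$ of $W_p$. At the largest scale the single vertex $a$ suffices.

Suppose $W_{2p}$ has been built. If $A$ lies within one cluster at scale $p$, put $W_p=W_{2p}$. Otherwise let $Y$ attain the minimum in $\tau_p(A)$, and extend the subhypergraph as follows.
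\begin{enumerate}
\item For each cluster $C$ that meets $A$ but meets no member of $Y$, add a shortest path from a point of $A \cap C$ to $W_{2p}$. This costs at most $2p$.
\item By minimality, each $e \in Y$ meets a cluster that meets $A$. So $e$ has a vertex within distance $p+2p$ of $W_{2p}$. Add $e$ and a shortest path from this vertex to $W_{2p}$. This costs at most $w(e)+3p \leq 4p\,u(e)$.
\end{enumerate}
The result is connected and meets every cluster that meets $A$. The added weight is at most $4p\,\tau_p(A)$. At the smallest scale the clusters are single terminals, so the final subhypergraph contains $A$.
\end{proof}

\begin{thm} \label{thm:main}
Let $H=(V,E)$ be a connected hypergraph with positive weights $w$ and no $B_h$ minor, and let $X \subseteq V$ with $|X|=n \geq 2$. There is a non-negative combination $\delta'$ of cut diversities on $V$, and a number $\alpha = 2^{O(h)}\log n$, such that
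\[ \delta_w(A) \leq \delta'(A) \ \mbox{ for all } A \subseteq X, \qquad \delta'(e) \leq \alpha\, w(e) \ \mbox{ for all } e \in E. \]
In particular, $(X,\delta_w)$ embeds into $L_1$ with distortion at most $\alpha$.
\end{thm}
\begin{proof}
Fix the clusters at scale $p$ and let $k \leq n$ be their number. Apply Proposition~\ref{prop:cover} to $G_p$ to obtain a random set $U$ of clusters. Keep each member of $U$ independently with probability $1/2$, and let $S \subseteq V$ be the union of those kept. For $A \subseteq V$ define
\[ \delta_p(A) = pk \Pr[S \mbox{ splits } A], \]
where the probability is over $U$ and $S$ only. This is a non-negative combination of cut diversities.

Suppose $A \subseteq X$ meets at least two clusters and that $U$ contains one of them, say $C$. Pick $a \in A \cap C$ and $a' \in A \setminus C$. Whether or not $C$ is kept determines the side of $a$ and has no effect on $a'$. So $S$ splits $A$ with conditional probability at least $1/2$. By \eqref{eq:hitA},
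\begin{equation} \label{eq:lower}
\delta_p(A) \geq \frac{p\,\tau_p(A)}{2(h+2)} \qquad \mbox{for all } A \subseteq X.
\end{equation}

A hyperedge that does not cross is never split by $S$. A crossing hyperedge $e$ is split only if $U$ contains a cluster that meets $e$. By \eqref{eq:hite},
\[ \delta_p(e) \leq \min\big\{ pn,\; hD \max\{p,w(e)\} \big\}. \]
We sum this over three ranges of scales. Those with $p \leq w(e)/n$ contribute at most $2w(e)$. There are at most $1+\log_2 n$ scales with $w(e)/n<p \leq w(e)$, each contributing at most $hD\,w(e)$. By Lemma~\ref{lem:cross}, those with $p>w(e)$ contribute at most $4hD(1+\ln n)w(e)$ in expectation over the clusters.

Now take the expectation over the clusters and put
\[ \delta' = 8(h+2)\, \Ex \sum_p \delta_p, \qquad \alpha = 8(h+2)\big(2+hD(5+\log_2 n+4\ln n)\big). \]
We have just shown that $\delta'(e) \leq \alpha w(e)$. Lemma~\ref{lem:connect} and \eqref{eq:lower} give $\delta_w(A) \leq \delta'(A)$ for $A \subseteq X$.

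Finally, let $T$ be a connected set of hyperedges of least weight covering $A$. Any set that splits $A$ splits some member of $T$. Hence $\delta'(A) \leq \sum_{e \in T}\delta'(e) \leq \alpha\,\delta_w(A)$.
\end{proof}

\section{Flows and sparsest cuts} \label{sec:flow}

An instance of {\sc Hypergraph Sparsest Cut} consists of a connected hypergraph $H=(V,E)$ with capacities $c_e>0$, and demand sets $A_1,\ldots,A_q \subseteq V$, each of size at least two, with values $d_i>0$. The {\em sparsity} of a set $S$ that splits some demand is
\[ \phi(S) = \frac{\sum \{c_e : S \mbox{ splits } e\}}{\sum \{d_i : S \mbox{ splits } A_i\}}, \]
and $\phi^*$ denotes its minimum.

Call a connected set of hyperedges covering $A_i$ a {\em connector} for $A_i$. The {\em maximum concurrent flow} $\lambda^*$ is the largest $\lambda$ for which connectors can be packed fractionally, within the capacities, so that those for $A_i$ have total amount $\lambda d_i$ for every $i$. Let $n$ be the number of vertices in $X=A_1 \cup \cdots \cup A_q$.

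\begin{thm} \label{thm:flow}
If $H$ has no $B_h$ minor then
\[ \lambda^* \leq \phi^* \leq 2^{O(h)} \log n \cdot \lambda^*. \]
For fixed $h$ and rational data, a set of sparsity at most $2^{O(h)}\log n \cdot \phi^*$ can be found in expected polynomial time.
\end{thm}
\begin{proof}
A set that splits $A_i$ splits a hyperedge in every connector for $A_i$, so $\lambda^* \leq \phi^*$. For the other direction we argue as in \cite{BT14}. By linear programming duality,
\[ \lambda^* = \inf_{w>0} \frac{\sum_e c_e w(e)}{\sum_i d_i \delta_w(A_i)}. \]
Given $w$, let $\delta'$ and $\alpha$ be as in Theorem~\ref{thm:main}. Since $\delta'$ is a non-negative combination of cut diversities,
\[ \phi^* \sum_i d_i \delta_w(A_i) \leq \phi^* \sum_i d_i \delta'(A_i) \leq \sum_e c_e \delta'(e) \leq \alpha \sum_e c_e w(e). \]
Hence $\phi^* \leq \alpha \lambda^*$.

For the algorithm, we first show that from rational weights $w>0$ we can compute connectors $T_i$ for the sets $A_i$, and a non-negative combination $\delta''$ of polynomially many cut diversities, such that
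\begin{equation} \label{eq:oracle}
w(T_i) \leq \delta''(A_i) \ \mbox{ for all } i, \qquad \sum_e c_e \delta''(e) \leq 8\alpha \sum_e c_e w(e).
\end{equation}
There are polynomially many scales. Sample the clusters at each one. The order in Lemma~\ref{lem:order} can be found greedily, so the tree in Proposition~\ref{prop:cover} can be built, and $S$ sampled, in polynomial time.

Construct $T_i$ as in Lemma~\ref{lem:connect}, using the covers of cost at most $\kappa(\mathrm{root})$ in place of optimal ones. By \eqref{eq:kappa}, we still have $w(T_i) \leq 8(h+2)\sum_p \delta_p(A_i)$. Whenever $A_i$ meets two clusters, $\kappa(\mathrm{root}) \geq 1$, so $S$ splits $A_i$ with probability at least $1/(2(h+2)n)$.

Let $\hat\delta_p$ be the empirical version of $\delta_p$ obtained from polynomially many samples of $S$, and put $\delta''=16(h+2)\sum_p \hat\delta_p$. By Chernoff's bound, with probability at least $3/4$ we have $\hat\delta_p(A_i) \geq \delta_p(A_i)/2$ for every such pair $i,p$. This gives the first part of \eqref{eq:oracle}. As $\Ex\, \delta''=2\delta'$, Markov's inequality gives the second part with probability at least $3/4$. We can check \eqref{eq:oracle}, so we repeat until it holds.

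Next suppose we are given $\phi$ with $\phi^* \leq \phi \leq 2\phi^*$. Let $\eta=1/(2\sum_e c_e)$, and let $Q$ be the polytope of vectors $w$ satisfying
\[ w(e) \geq \eta \ \mbox{ for all } e, \qquad \sum_e c_e w(e) \leq 2, \qquad \sum_i d_i w(T_i) \geq 1/\phi \]
for every choice of connectors $T_1,\ldots,T_q$. Let $w^*$ be the indicator vector of the hyperedges split by a sparsest cut, divided by their total capacity. Then $Q$ contains the cube $w^*+[\eta,2\eta]^E$.

Run the ellipsoid method \cite{GLS} on $Q$. At a point satisfying the first two conditions, compute $T_i$ and $\delta''$ as above. If $\sum_i d_i w(T_i)<1/\phi$, we have a violated inequality. Since $Q$ contains a cube of side $\eta$, after polynomially many steps we reach a point at which no violated inequality is found. There, \eqref{eq:oracle} gives
\[ \sum_i d_i\delta''(A_i) \geq 1/\phi \quad \mbox{and} \quad \sum_e c_e\delta''(e) \leq 16\alpha. \]
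So one of the cuts in $\delta''$ has sparsity at most $16\alpha\phi \leq 32\alpha\phi^*$.

To remove the assumption on $\phi$, try the polynomially many powers of two in the possible range of $\phi^*$. Stop each run at the polynomial step bound, and return the best cut seen.
\end{proof}

\section{Lower bounds for negative type embeddings} \label{sec:lower}

We need two facts from \cite{WBT}. Every $L_1$-embeddable diversity has negative type. And if $(V,\delta')$ has negative type then, by Theorem~2 of that paper, there are numbers $\lambda_B$, non-negative for $B \neq \emptyset,V$, with $\delta'(A)=-\sum_{B \supseteq A}\lambda_B$. Subtracting $\delta'(\{r\})=0$ and writing $\mu(U)=\lambda_{V \setminus U}$, we obtain
\begin{equation} \label{eq:rep}
\delta'(A) = \sum \{ \mu(U) : r \notin U,\ U \cap A \neq \emptyset \} \qquad \mbox{for every } r \in A.
\end{equation}
Here $U$ ranges over the non-empty proper subsets of $V$, and $\mu(U) \geq 0$.

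In each proof below, $\delta'$ is a negative type diversity with $\delta_w \leq \delta' \leq \alpha\delta_w$, and we bound $\alpha$ from below. The same bounds then hold for $L_1$.

We begin with the dependence on $n$. The example is the diamond graph, used by Imase and Waxman \cite{IW} for online Steiner trees and by Gupta et al.\ \cite{GNRS} for tree embeddings. Series-parallel {\em metrics} embed into $L_1$ with constant distortion \cite{GNRS}, so the next result shows that the excluded minor conjecture of \cite{GNRS} does not carry over to diversities.

\begin{prop} \label{prop:diamond}
For each $L \geq 1$ there is a weighted series-parallel graph on at most $4^L$ vertices whose Steiner diversity needs distortion at least $L/12$ to embed into a negative type diversity.
\end{prop}
\begin{proof}
Let $\Gamma_0$ be a single edge, and obtain $\Gamma_j$ from $\Gamma_{j-1}$ by replacing each edge with two parallel paths of length two. The vertex set $V_j$ of $\Gamma_j$ has size $(2 \cdot 4^j+4)/3$. Give each of the $4^L$ edges of $\Gamma_L$ weight $2^{-L}$.

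Distinct points of $V_j$ are at distance at least $2^{-j}$. Doubling a tree that contains $V_j$ gives a closed walk through all of these points, so $\delta_w(V_j) \geq |V_j|2^{-j}/2 \geq 2^j/3$. Therefore
\[ \sum_{j=1}^L 2^{-j}\delta'(V_j) \geq L/3. \]

Let $\partial U$ be the set of edges of $\Gamma_L$ split by $U$. If $U$ splits $V_j$ then it separates the ends of some edge of $\Gamma_j$. These are joined by $2^{L-j}$ edge-disjoint paths in $\Gamma_L$, so $|\partial U| \geq 2^{L-j}$. Taking the least such $j$, we see that the sum of $2^{-j}$ over those $j$ for which $U$ splits $V_j$ is at most $2^{1-L}|\partial U|$.

By \eqref{eq:rep}, $\delta'(V_j)$ is at most the total $\mu$-weight of the sets splitting $V_j$, and the sets splitting an edge $e$ have total $\mu$-weight $2\delta'(e)$. Hence
\[ \sum_{j=1}^L 2^{-j}\delta'(V_j) \leq 2^{1-L}\sum_e 2\delta'(e) \leq 2^{2-L} \cdot 4^L \cdot \alpha 2^{-L} = 4\alpha. \qedhere \]
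\end{proof}

For graphs the distortion is $O(\log n)$ whatever the treewidth. For hypergraphs it can grow exponentially with the treewidth.

\begin{thm} \label{thm:exp}
For each $t \geq 2$ there is a weighted hypergraph on $2^{O(t^3)}$ vertices, whose incidence graph has treewidth at most $t+1$, and whose Steiner diversity needs distortion at least $2^{t-1}/t$ to embed into a negative type diversity. Consequently the factor $2^{O(h)}$ in Theorem~\ref{thm:main} cannot be replaced by $2^{o(h)}$.
\end{thm}
\begin{proof}
Let $M=2^t$, and let $w_i=M^{t-i}$ for $0 \leq i \leq t$. Take the complete rooted tree of depth $t$ in which each internal node has $M^t$ children. We count a node among its own ancestors. A {\em type} is a subset of $\{1,\ldots,t\}$ containing $t$.

The vertices of the hypergraph are a point $r$ and the pairs $(\ell,T)$, where $\ell$ is a leaf and $T$ is a type. Each node $z$ of depth $i \geq 1$ gives a hyperedge
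\[ e_z = \{r\} \cup \{ (\ell,T) : z \mbox{ is an ancestor of } \ell,\ i \in T \} \]
of weight $w_i$.

To decompose the incidence graph, give each tree node a bag containing $r$ and the hyperedges of its ancestors. For each $(\ell,T)$, attach to the bag of $\ell$ a copy that also contains $(\ell,T)$. The bags have size at most $t+2$. So the treewidth is at most $t+1$, and there is no $B_{t+2}$ minor.

We now choose a random set $A$. Pick a type $T$ uniformly, and select nodes level by level, starting with the root. Write $i^-$ for the largest element of $T \cup \{0\}$ that is less than $i$. Each selected node of depth $i-1$ selects uniformly at random $w_{i^-}/w_i$ distinct children if $i \in T$, and one child if $i \notin T$. The number of selected nodes of depth $i$ is
\begin{equation} \label{eq:count}
\frac{w_0}{w_i} \ \mbox{ if } i \in T, \qquad \frac{w_0}{w_{i^-}} \leq \frac{w_0}{M w_i} \ \mbox{ if } i \notin T.
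\end{equation}
Given $T$, all nodes of a given depth are equally likely to be selected. Let $A$ consist of $r$ and the $w_0$ pairs $(\ell,T)$ with $\ell$ selected. A hyperedge of depth $i$ contains at most $w_i$ of these pairs if $i \in T$, and none otherwise. Hence $\delta_w(A) \geq w_0$.

Fix a set $U$ with $r \notin U$. Call a node $z$ {\em marked} if $U$ meets $e_z$, and let $\rho_i(U)$ be the fraction of the nodes of depth $i$ that are marked. For a leaf $\ell$, let $P(\ell)$ be the set of depths of its marked ancestors. If $(\ell,T) \in U$ then $P(\ell) \supseteq T$. So if $U$ meets $A$, one of the following happens:
\begin{enumerate}
\item[(a)] some selected leaf has $P(\ell)=T$;
\item[(b)] some selected node of depth $i \notin T$, $i \geq 1$, is marked.
\end{enumerate}
Each leaf has $P(\ell)=T$ for at most one of the $2^{t-1}$ types, and only if it is marked. So (a) has probability at most $2^{1-t}w_0\rho_t(U)$. By \eqref{eq:count}, (b) has probability at most $\sum_{i=1}^{t-1}\rho_i(U)w_0/(Mw_i)$. Since $w_t=1$,
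\[ \Pr[U \cap A \neq \emptyset] \leq 2^{1-t}\sum_{i=1}^t \frac{w_0}{w_i}\,\rho_i(U). \]
Multiply by $\mu(U)$ and sum over the sets $U$ with $r \notin U$. By \eqref{eq:rep}, the sum of $\mu(U)\rho_i(U)$ is the average of $\delta'(e_z)$ over the nodes of depth $i$, which is at most $\alpha w_i$. Therefore
\[ w_0 \leq \Ex\,\delta'(A) \leq 2^{1-t}\, t\, \alpha\, w_0. \]
For the last statement take $h=t+2$ and note that $\log n=O(t^3)$.
\end{proof}

With no excluded minor the distortion is polynomial. Gaps of this order between subadditive and coverage functions are known \cite{Sketch}. We include a short example so that the dichotomy below is self-contained.

\begin{prop} \label{prop:plane}
For each odd prime $q$ there is a Steiner diversity on $q^2+1$ points that needs distortion at least $q/4$ to embed into a negative type diversity.
\end{prop}
\begin{proof}
Let $V=\{r\} \cup \mathbb{F}_q^2$, with a hyperedge $\{r\} \cup \ell$ of weight $1$ for each non-vertical line $\ell$. Let $A$ consist of $r$ and a uniformly random parabola $y=ax^2+bx+c$ with $a \neq 0$. A line meets a parabola at most twice, so $\delta_w(A) \geq q/2$.

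Fix $U \subseteq \mathbb{F}_q^2$ and put $m=|U|/q$. Then $U$ meets $A$ with probability at most $\min\{1,m\}$. For a uniformly random non-vertical line $\ell$, the variable $|U \cap \ell|$ has mean $m$ and second moment at most $m+m^2$. So $U$ meets $\ell$ with probability at least $m/(1+m) \geq \min\{1,m\}/2$. By \eqref{eq:rep},
\[ q/2 \leq \Ex\,\delta'(A) \leq 2\,\Ex\,\delta'(\{r\} \cup \ell) \leq 2\alpha. \qedhere \]
\end{proof}

For a class $\sH$ of hypergraphs, let $k_1(\sH,n)$ be the supremum of the distortion needed to embed $(X,\delta_w)$ into $L_1$, over all positively weighted connected members of $\sH$ and all sets $X$ of at most $n$ vertices. Define $k_{\mathrm{neg}}(\sH,n)$ in the same way for embeddings into negative type diversities, so that $k_{\mathrm{neg}} \leq k_1$. Theorem~\ref{thm:main} and Propositions~\ref{prop:diamond} and~\ref{prop:plane} give the following.

\begin{cor} \label{cor:dichotomy}
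Let $\sH$ be a minor-closed class of hypergraphs.
\begin{enumerate}
\item If $\sH$ contains every hypergraph, then $k_1(\sH,n)$ and $k_{\mathrm{neg}}(\sH,n)$ are both $\Omega(\sqrt n)$.
\item Otherwise both are $O(\log n)$. If $\sH$ also contains every series-parallel graph, then both are $\Theta(\log n)$.
\end{enumerate}
\end{cor}

\section{Open problems}

We have shown that each of the factors $2^{O(h)}$ and $\log n$ is needed, but not that their product is. It may be that the correct bound has the form $2^{O(h)}+h^{O(1)}\log n$. Corollary~\ref{cor:dichotomy} also does not decide which minor-closed classes of hypergraphs have bounded distortion, beyond showing that they must exclude a series-parallel graph.

Our results do not settle the first question of \cite{WBT}, which asks for the worst distortion needed to embed a negative type diversity into $L_1$. They give $O(\log n)$ only for those negative type diversities that arise from hypergraphs with a fixed excluded minor.

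The lower bounds of Section~\ref{sec:lower} concern embeddings, and do not rule out algorithms based on stronger relaxations. For graphs with demands between pairs, semidefinite programming improves on Bourgain's bound. Whether an $o(\log n)$ approximation is possible for arbitrary demand sets remains open, even when the supply hypergraph is a graph.

\end{document}
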